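\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rw}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\qh}{q_{\mathrm{halt}}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\State}{\mathsf{State}}
\newcommand{\Halt}{\mathsf{Halt}}

\title{Weak Bisimulation Finiteness of Context-Free Processes\\ Is Undecidable, Even in the Normed Case}
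\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a given context-free process (a BPA process, that is, a pushdown system with a single control state) is weakly bisimilar to some finite system. We prove that this problem is undecidable, and in fact $\Sigma^0_1$-complete. We give two reductions. The first one covers every equivalence between branching and weak bisimilarity. The second one shows that the problem for weak bisimilarity stays undecidable for normed processes, where the problem for branching bisimilarity is known to be decidable. The best previous lower bound was \textsc{ExpTime}-hardness. It follows that the doubly exponential bound of G\"oller and Parys on the size of an equivalent finite system has no computable counterpart when silent transitions are unrestricted, not even for normed systems with one control state.
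\end{abstract}

\section{Introduction}

A finite description of a system may generate infinitely many configurations and still have only finitely many behaviors. Recognizing this situation is called the \emph{finiteness} (or \emph{regularity}) problem. Its study began with Stearns~\cite{Stearns} and Valiant~\cite{Valiant}, who solved it for languages of deterministic pushdown automata.

For nondeterministic systems the usual notion of behavior is bisimilarity. When some transitions are silent, one uses \emph{weak bisimilarity} or the finer \emph{branching bisimilarity}~\cite{vGW}. Jan\v{c}ar~\cite{Jancar} proved that weak bisimulation finiteness is decidable for pushdown systems whose silent transitions are deterministic. G\"oller and Parys gave an elementary bound for systems without silent transitions~\cite{GP20}, and then showed that Jan\v{c}ar's problem is 2-\textsc{ExpTime}-complete~\cite{GP23}. They ask what happens when silent transitions are unrestricted, and they observe that the question is unsettled for most central classes of infinite systems.

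The most basic of these classes consists of the \emph{context-free processes}, also known as \emph{basic process algebra (BPA)}~\cite{BBK}. These are pushdown systems with only one control state. Such a system is \emph{normed} if it can always empty its stack. Without silent transitions, finiteness is decidable for BPA~\cite{BCS}, and in polynomial time for normed BPA~\cite{Kucera}. With silent transitions, Fu~\cite{Fu} proved that branching bisimulation finiteness is decidable for normed BPA. For weak bisimilarity only lower bounds were known: Mayr~\cite{Mayr} proved \textsc{ExpTime}-hardness for BPA, improving on Srba~\cite{Srba03}. Decidability is listed as open in Srba's survey~\cite{Roadmap}, both for BPA and for normed BPA.

\paragraph{Our contribution.}
We settle both problems negatively, as well as the problem for branching bisimilarity on BPA. The status of finiteness is now as follows.
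\begin{center}
\begin{tabular}{l|lll}
 & strong bisimilarity & branching bisimilarity & weak bisimilarity\\\hline
normed BPA & decidable~\cite{Kucera} & decidable~\cite{Fu} & \textbf{undecidable}\\
BPA & decidable~\cite{BCS} & \textbf{undecidable} & \textbf{undecidable}
\end{tabular}
\end{center}
The lower bounds pass to every class containing (normed) BPA. In particular, the question of G\"oller and Parys has a negative answer already for one control state.

Known undecidability proofs for weak bisimilarity of pushdown systems~\cite{Srba02,JS,Mayr} use control states to read one stack in two different ways. A BPA system cannot do this, because it remembers nothing when it pops. We replace popping by pushing. We construct a stack symbol that explores the unique correct \emph{continuation} of the stack beneath it, and thereby becomes equivalent to a much higher stack.

\paragraph{Related and future work.}
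Weak bisimulation finiteness is undecidable for Petri nets~\cite{JE}. Weak bisimilarity with a \emph{given} finite system is decidable for BPA and for pushdown systems~\cite{JKM}. Fu and Yin~\cite{FY} study how restrictions on silent transitions affect equivalence checking for pushdown systems.

Some of our ingredients are borrowed. Silently generating an arbitrary stack in order to answer a move is in the spirit of Defender's forcing~\cite{JS,Srba02}. Symbols that are redundant on top of some stacks but not of others are central in Fu's work~\cite{Fu}. Writing every second configuration of a machine backwards goes back to Hartmanis~\cite{Hartmanis}.

Both of our reductions use silent rules that push. We leave open the case of BPA systems in which every silent rule pops.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:basics} introduces the machines from which we reduce and collects a few facts on weak bisimilarity. The two reductions are in Sections~\ref{sec:general} and~\ref{sec:normed}. Section~\ref{sec:conclusion} concludes.

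\section{Preliminaries}\label{sec:prelim}

A \emph{labeled transition system (LTS)} consists of a set of \emph{configurations}, a finite set $\Act$ of \emph{action symbols}, and a binary relation $\rw{a}$ on configurations for each $a\in\Act\cup\{\tau\}$. Transitions labeled by $\tau$ are \emph{silent}. (They are called $\eps$-transitions in~\cite{GP23}; we reserve $\eps$ for the empty word.) We write $\wk{\tau}$ for the reflexive and transitive closure of $\rw{\tau}$. For $a\in\Act$ we write $\wk{a}$ for the composition $\wk{\tau}\,\rw{a}\,\wk{\tau}$. An LTS is \emph{image-finite} if every configuration has finitely many $\wk{a}$-successors for each $a\in\Act\cup\{\tau\}$.

Let $\mathcal R$ be a symmetric relation on configurations. It is a \emph{weak bisimulation} if, whenever $c\mathrel{\mathcal R}d$ and $c\rw{a}c'$, there is $d'$ with $d\wk{a}d'$ and $c'\mathrel{\mathcal R}d'$. It is a \emph{branching bisimulation} if, in the same situation,
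\begin{itemize}
\item $a=\tau$ and $c'\mathrel{\mathcal R}d$, or
\item $d\wk{\tau}d''\rw{a}d'$ for some $d'',d'$ with $c\mathrel{\mathcal R}d''$ and $c'\mathrel{\mathcal R}d'$.
\end{itemize}
The largest weak and branching bisimulations are denoted by $\approx$ and $\approx_{\mathrm b}$. Both are equivalences, and $\approx_{\mathrm b}$ is contained in $\approx$. Configurations of different LTSs are compared in the disjoint union. By a \emph{class} we mean a class of $\approx$. A configuration is \emph{weakly bisimulation finite} if it is weakly bisimilar to a configuration of a finite LTS. Equivalently, the configurations reachable from it fall into finitely many classes.

A \emph{BPA system} consists of a finite set $\Gamma$ of \emph{variables}, a finite set $\Act$ of action symbols, and finitely many \emph{rules} $V\rw{a}\beta$, where $V\in\Gamma$, $a\in\Act\cup\{\tau\}$, and $\beta\in\Gamma^*$. Its configurations are the words over $\Gamma$, viewed as stacks with the top on the left. A rule $V\rw{a}\beta$ gives a transition $V\gamma\rw{a}\beta\gamma$ for each $\gamma\in\Gamma^*$. The system is \emph{normed} if $\eps$ is reachable from every variable. A variable $V$ is \emph{erasable} if $V\wk{\tau}\eps$.

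We study the following problem.

\medskip
\noindent\underline{\textsc{Weak Bisimulation Finiteness for BPA}}\\
\textbf{INPUT:} A BPA system and one of its configurations $\alpha$.\\
\textbf{QUESTION:} Is $\alpha$ weakly bisimulation finite?
\medskip

Our results are the following.

\begin{theorem}\label{thm:main}
\textsc{Weak Bisimulation Finiteness for BPA} is $\Sigma^0_1$-complete, and it remains so for normed systems.
\end{theorem}

\begin{theorem}\label{thm:branching}
Let $\equiv$ be any equivalence that contains $\approx_{\mathrm b}$ and is contained in $\approx$. It is undecidable whether a given BPA configuration is $\equiv$-equivalent to a configuration of a finite LTS.
\end{theorem}

\begin{corollary}\label{cor}
For normed BPA systems the following hold.
\begin{enumerate}
\item The number of classes reachable from a weakly bisimulation finite variable is not bounded by any computable function of the size of the system.
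\item It is undecidable whether a given variable is weakly bisimilar to a configuration of an image-finite LTS.
\end{enumerate}
\end{corollary}

Apart from the halting problem and the standard properties of $\approx$ and $\approx_{\mathrm b}$ recalled above, we use one external result: it is decidable whether a given BPA configuration is weakly bisimilar to a given configuration of a given finite LTS~\cite{JKM}. It puts our problem in $\Sigma^0_1$, since one can enumerate all finite LTSs.

\section{Overview of the proofs}\label{sec:overview}

We reduce from the halting problem for machines that sweep back and forth over a growing tape. The run of such a machine is a sequence of rounds, and each round reads the output of the previous one backwards. We write the run on the stack, from the bottom up. Our aim is that the prefixes of the run are pairwise inequivalent, while all other stacks contribute few classes. Then there are finitely many classes exactly when the machine halts.

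\paragraph{Making errors invisible.}
Each letter $z$ can be popped by an action named $z$, or it can silently turn into a fixed process $U$. The process $U$ offers a $z$-transition to every stack on which $z$ would be a \emph{wrong} next letter. If $z$ is wrong on top of $\gamma$, then $z\gamma$ can do nothing that $U$ cannot do, and so $z\gamma\approx U$.

The difficulty is that $U$ can generate only regular sets of stacks, whereas the correct next letter depends on a letter in the previous round. However, the set only has to be regular \emph{up to equivalence}.

\paragraph{The mirror.}
Let $\gamma$ be a prefix of the run that ends inside some round. We introduce a variable $P$ that imitates popping a letter while it actually \emph{pushes} one. All wrong pushes lead to the class of $U$, so effectively $P$ follows the correct continuation of $\gamma$. If $i$ letters of the round are missing in $\gamma$, then $P\gamma$ imitates $i$ pops, after which it imitates popping the separator that closes the round. Hence $P\gamma$ is equivalent to the prefix of the run that ends $i$ letters \emph{after} this separator. The letter that the machine reads next at that point is determined by the top of $\gamma$. So a regular set of words of the form $P\gamma$ describes the errors.

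\paragraph{The normed case.}
In a normed system the least number of actions needed to empty the stack is invariant under $\approx$. Thus, for the system to be finite, letters that pile up must be erasable. A stack then silently reaches all of its suffixes, and wrong stacks cannot be sent to a single class. Instead, a superfluous letter has to \emph{vanish}, meaning that $z\gamma\approx\gamma$.

This creates a circularity. Suppose that $z$ vanishes on $\gamma$ as soon as $\gamma$ is equivalent to a word from some fixed list. If we pretend that the run stops at $\gamma$, then the words on the list that describe later prefixes become equivalent to $\gamma$, and they justify the pretense. Since $\approx$ is a greatest fixed point, everything collapses.

We break the circle by making the decision one step earlier. Whether a letter vanishes on a stack is determined by a test performed \emph{strictly below} the top of that stack. Moreover, the stack now records only the lengths of the rounds. States and tape symbols become predicates on stacks, defined by clauses that use the mirror.

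\section{Some basics on machines and on weak bisimilarity}\label{sec:basics}

A \emph{sweeping machine} $\M$ consists of a finite set $Q$ of states, distinct states $q_0,\qh\in Q$, a finite alphabet $\Sigma$ with a special symbol $\Box$, and a function
\[
\theta\colon Q\times\Sigma\to Q\times(\Sigma\setminus\{\Box\})
\]
that never leaves $\qh$. Its \emph{run} consists of rounds $k=0,1,2,\dots$. In round $k$ the machine reads symbols $a_{k,0},\dots,a_{k,k}$, writes symbols $b_{k,0},\dots,b_{k,k}$, and visits states $q_{k,0},\dots,q_{k,k+1}$. These are determined by $q_{0,0}=q_0$ and, for $0\le j\le k$, by
\[
(q_{k,j+1},b_{k,j})=\theta(q_{k,j},a_{k,j}),\qquad
q_{k+1,0}=q_{k,k+1},\qquad
a_{k+1,k-j}=b_{k,j},\qquad
a_{k,k}=\Box.
\]
Observe that $a_{k,j}=\Box$ only for $j=k$. The machine \emph{halts} if it ever visits $\qh$. In that case all sufficiently late rounds start and end in $\qh$.

\begin{lemma}\label{lem:halting}
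Halting of sweeping machines is $\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
Every round traverses the existing tape in the direction opposite to the previous round, and then appends a fresh cell. The machine can keep the current direction in its state, reversing it upon reading $\Box$.

We simulate a Turing machine started on a blank two-way infinite tape. One cell, initially the first one created, is marked with the state of the Turing machine. Suppose that a sweep reads the marked cell. If the next move of the head goes in the direction of the sweep, we rewrite this cell and put the mark, with the new state, on the following cell. That cell exists, since the round ends with a fresh one. If the move goes in the other direction, we change nothing. Thus at least one step is simulated in every two rounds after round~$0$. We enter $\qh$ upon reading a mark with a halting state.
\end{proof}

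For the rest of this section fix a BPA system. We say that $\beta$ \emph{matches} a transition $\alpha\rw{a}\alpha'$ if $\beta\wk{a}\beta'$ for some $\beta'\approx\alpha'$. We write $\alpha\sqsubseteq\beta$ if $\beta\wk{\tau}\beta'$ for some $\beta'\approx\alpha$. This is a preorder containing $\approx$. If $\alpha\sqsubseteq\beta$, then $\beta$ matches all transitions of $\alpha$. The next lemma will often be used without reference.

\begin{lemma}\label{lem:basic}
For all words $\alpha,\beta,\gamma$:
\begin{enumerate}
\item if $\alpha\approx\beta$, then $\gamma\alpha\approx\gamma\beta$;
\item if each of $\alpha,\beta$ matches all transitions of the other, then $\alpha\approx\beta$;
\item if $\alpha\sqsubseteq\beta\sqsubseteq\alpha$, then $\alpha\approx\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, add to $\approx$ all pairs $(\gamma\alpha,\gamma\beta)$ with $\alpha\approx\beta$. For Item 2, add $(\alpha,\beta)$ and $(\beta,\alpha)$. In both cases we obtain a weak bisimulation. Item 3 follows from Item 2.
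\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\beta$ be a word, and let $\mathcal A$ be a set of words such that $\beta\sqsubseteq\alpha$ for all $\alpha\in\mathcal A$. Suppose that every transition from a word in $\mathcal A$ is a silent transition into $\mathcal A$ or is matched by $\beta$. Then $\alpha\approx\beta$ for all $\alpha\in\mathcal A$.
\end{lemma}

\begin{proof}
Add to $\approx$ all pairs $(\alpha,\nu)$ with $\alpha\in\mathcal A$ and $\nu\approx\beta$, together with their converses. A silent transition from $\alpha$ into $\mathcal A$ is answered by staying in $\nu$. Every other transition of $\alpha$ is matched by $\nu$. Every transition of $\nu$ is matched by $\alpha$, because $\nu\sqsubseteq\alpha$.
\end{proof}

\section{The general case}\label{sec:general}

In this section we prove the following proposition.

\begin{proposition}\label{prop:general}
From a sweeping machine $\M$ one can compute a BPA system and a configuration $\alpha$ with the following properties. If $\M$ halts, then $\alpha$ is branching bisimilar to a configuration of a finite LTS. If $\M$ does not halt, then $\alpha$ is not weakly bisimulation finite.
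\end{proposition}

\subsection{Encoding the run.}

A \emph{cell} is an element of $C=Q\times\Sigma$. A \emph{separator} is a symbol $\#_q$ with $q\in Q\setminus\{\qh\}$. Let $Z$ be the set of all cells and separators, and let $S$ be one more symbol. The \emph{trace} $t_0t_1t_2\dots$ of $\M$ consists of $t_0=S$, followed by the words
\[
\#_{q_{k,0}}\,(q_{k,0},a_{k,0})\dots(q_{k,k},a_{k,k})
\]
for $k=0,1,2,\dots$, as long as $q_{k,0}\ne\qh$. Let $I$ be the set of its indices. Clearly $I$ is finite if, and only if, $\M$ halts.

For $t\in Z\cup\{S\}$ we define a set $\nxt(t)\subseteq Z$ and a symbol $\out(t)\in\Sigma$. We put
\[
\nxt(S)=\{\#_{q_0}\},\qquad \nxt(\#_q)=\{q\}\times\Sigma,\qquad \out(S)=\out(\#_q)=\Box.
\]
For a cell $(q,a)$ with $\theta(q,a)=(q',b)$ we put $\out(q,a)=b$ and
\[
\nxt(q,a)=\begin{cases}
\{q'\}\times\Sigma&\text{if $a\ne\Box$,}\\
\{\#_{q'}\}&\text{if $a=\Box$ and $q'\ne\qh$,}\\
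\emptyset&\text{otherwise.}
\end{cases}
\]
For $n\in I$, let $s$ be the least index greater than $n$ such that $t_s$ is a separator. The \emph{mirror image} of $n$ is $\mu(n)=2s-n-1$. It is undefined if there is no such $s$.

\begin{lemma}\label{lem:trace}
Let $n\in I$.
\begin{enumerate}
\item If $\nxt(t_n)\ne\emptyset$, then $t_{n+1}$ exists. If $t_{n+1}$ exists, then $t_{n+1}\in\nxt(t_n)$.
\item If $t_{n+1}$ is a separator, then $\mu(n)=n+1$. If $t_{n+1}$ is a cell, then $\mu(n)$ is defined exactly when $\mu(n+1)$ is. In that case $\mu(n)=\mu(n+1)+1$, and $t_{\mu(n)}$ is a cell.
\item If $\mu(n)$ is defined, then $t_{\mu(n)+1}$ is a cell with second component $\out(t_n)$. Every $m$ for which $t_{m+1}$ is a cell is a value of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 restates the definitions. For the other items, let $s_k$ be the index of the separator opening round $k$, and let $s_{-1}=0$. Suppose that $s_{k+1}$ exists. Then $s_{k+1}=s_k+k+2$, and for $0\le i\le k+1$ we have
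\[
\mu(s_k+i)=s_{k+1}+(k+1-i).
\]
This gives Item 2. The letter following this index is the cell in which $\M$ reads $a_{k+1,k+1-i}$. That symbol is $b_{k,i-1}$ if $i\ge1$, and $\Box$ if $i=0$. In both cases it equals $\out(t_{s_k+i})$. All cells of round $k+1$ arise in this way.
\end{proof}

\subsection{The rules.}

The action symbols are $\$$ and the elements of $Z$. The variables are $S$, $U$, the elements of $Z$, and $P_z$ for each cell $z$. For a separator $z$, we let $P_z$ denote the variable $z$ itself. The rules are:
\begin{align}
&S\rw{\$}S,\\
&z\rw{\tau}U,\quad z\rw{z}U,\quad z\rw{z}\eps &&\text{for $z\in Z$,}\\
&P_z\rw{\tau}U,\quad P_z\rw{z}U,\quad P_z\rw{z}P_{z'}\,t &&\text{for $z,t\in C$ and $z'\in Z$,}\\
&U\rw{\tau}U\,t,\quad U\rw{z}U &&\text{for $t\in Z\cup\{S\}$ and $z\in Z$,}\\
&U\rw{z}t &&\text{for $t\in Z\cup\{S\}$ and $z\in Z\setminus\nxt(t)$,}\label{r:next}\\
&U\rw{(q,a)}P_{z'}\,t &&\text{for $t\in Z\cup\{S\}$, $z'\in Z$, $q\in Q$, $a\in\Sigma\setminus\{\out(t)\}$.}\label{r:mirror}
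\end{align}
The initial configuration is $US$. Since $S$ is never popped, whatever lies beneath an $S$ is irrelevant.

\subsection{The quotient.}

We describe the behavior of $US$ by an explicit LTS $\T$ with configurations $I\cup\{\bot\}$. For $z\in Z$ and a configuration $v$ of $\T$, let
\[
z\cdot v=\begin{cases}n+1&\text{if $v=n\in I$ and $t_{n+1}$ exists and equals $z$,}\\ \bot&\text{otherwise.}\end{cases}
\]
The transitions of $\T$ are
\[
0\rw{\$}0,\qquad
n\rw{t_n}n-1,\quad n\rw{t_n}\bot,\quad n\rw{\tau}\bot\ \ \text{for $n\ge1$,}\qquad
\bot\rw{z}v\ \ \text{whenever $z\cdot v=\bot$.}
\]

\begin{lemma}\label{lem:model}
We have $US\approx_{\mathrm b}\bot$.
\end{lemma}

\begin{proof}
Let $D=(Z\cup\{S\})^*S$. The set of words of the forms $\gamma$, $U\gamma$, and $P_z\gamma$ with $\gamma\in D$ is closed under transitions. To each of them we assign a \emph{value} in $\T$. A word starting with $S$ has value $0$. For $\gamma\in D$ and $z\in Z$ we put $\val(z\gamma)=z\cdot\val(\gamma)$ and $\val(U\gamma)=\bot$. For a cell $z$ we put
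\[
\val(P_z\gamma)=\begin{cases}\mu(n)&\text{if $\val(\gamma)=n\in I$, $\mu(n)$ is defined, and $t_{\mu(n)}=z$,}\\ \bot&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:trace}(2), this formula is also correct when $z$ is a separator. Note that a word in $D$ with value $n\in I$ starts with $t_n$. We check that relating each word to its value, in both directions, is a branching bisimulation. For words starting with $S$ this is clear.

\emph{Words $U\gamma$.} Silent transitions preserve the value $\bot$. Consider a $z$-transition whose target has a value $m\neq\bot$. If it uses Rule~\eqref{r:next}, then $z\notin\nxt(t_m)$. If it uses Rule~\eqref{r:mirror}, then $m=\mu(n)$ for some $n$, and the second component of $z$ differs from $\out(t_n)$. In both cases $z\cdot m=\bot$ by Lemma~\ref{lem:trace}, so $\bot\rw{z}m$. A target with value $\bot$ is answered by $\bot\rw{z}\bot$.

Conversely, $\bot\rw{z}\bot$ is answered by $U\gamma\rw{z}U\gamma$. Consider a transition $\bot\rw{z}m$ with $m\in I$. For every $n\in I$ we have $U\gamma\wk{\tau}U\gamma_n$, where $\gamma_n=t_{n-1}\dots t_0\gamma$, and $\val(t_n\gamma_n)=n$. If $z\notin\nxt(t_m)$, we answer by $U\gamma_m\rw{z}t_m\gamma_m$. Otherwise $z$ and $t_{m+1}$ are two distinct elements of $\nxt(t_m)$. So they are cells with different second components. By Lemma~\ref{lem:trace}(3), $m=\mu(n)$ for some $n$, and the second component of $z$ is not $\out(t_n)$. We answer by $U\gamma_n\rw{z}P_{t_m}t_n\gamma_n$, reaching a word with value $m$.

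\emph{Words $\alpha=z\gamma$ and $\alpha=P_z\gamma$.} Such a word has one silent transition, leading to $U\gamma$, and all its other transitions are labeled by $z$. We claim that there is a configuration $v$ of $\T$ such that
\begin{equation}\label{eq:v}
\text{the values of the $z$-successors of $\alpha$ form the set $\{\bot,v\}$, and $\val(\alpha)=z\cdot v$.}
\end{equation}
For $\alpha=z\gamma$ take $v=\val(\gamma)$. Let $\alpha=P_z\gamma$ for a cell $z$. Suppose first that $\val(\gamma)=n\in I$, that $t_{n+1}$ is a cell, and that $\mu(n+1)$ is defined. Take $v=\mu(n+1)$. The successor $P_{z'}t\gamma$ has value $v$ if $t=t_{n+1}$ and $z'=t_v$, and value $\bot$ otherwise. Since $\mu(n)=v+1$, we have $\val(\alpha)=z\cdot v$. In all other cases every successor has value $\bot$. So does $\alpha$, by Lemma~\ref{lem:trace}(2), and we take $v=\bot$. This proves~\eqref{eq:v}.

If $\val(\alpha)=n\in I$, then $v=n-1$ and $z=t_n$, so the transitions of $\alpha$ and of $n$ correspond exactly. Let $\val(\alpha)=\bot$. Then the silent transition of $\alpha$ preserves the value, and its $z$-transitions are answered by $\bot\rw{z}\bot$ and $\bot\rw{z}v$. A transition of $\bot$ is answered by going silently to $U\gamma$ and continuing as above.
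\end{proof}

\begin{lemma}\label{lem:minimal}
No $n\in I$ is weakly bisimilar to another configuration of $\T$.
\end{lemma}

\begin{proof}
We use induction on $n$. All silent transitions of $\T$ lead to $\bot$. Hence $0$ is the only configuration with a $\wk{\$}$-successor. Let $n\ge1$ and $v\approx n$. Then $v$ matches $n\rw{t_n}n-1$, so $v\wk{t_n}n-1$ by the induction hypothesis. No silent transition enters $n-1$, so $v\wk{\tau}v'\rw{t_n}n-1$ for some $v'$. We cannot have $v'=\bot$, because $t_n\cdot(n-1)=n$. Thus $v'=n$. No silent transition enters $n$, so $v=n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
If $\M$ halts, then $\T$ is finite, and Lemma~\ref{lem:model} applies. Otherwise $I$ is infinite. Every $n\in I$ is a successor of $\bot$, because $Z$ has at least two elements. By Lemmata~\ref{lem:model} and~\ref{lem:minimal}, infinitely many classes are reachable from $US$.
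\end{proof}

\section{The normed case}\label{sec:normed}

In this section we prove the following proposition.

\begin{proposition}\label{prop:normed}
From a sweeping machine $\M$ one can compute a normed BPA system and a variable $B$ with the following properties. If $\M$ halts, then $B$ is weakly bisimulation finite. If $\M$ does not halt, then for some action symbol $a$ the $\wk{a}$-successors of $B$ fall into infinitely many classes.
\end{proposition}

The construction is independent of the previous one, and we reuse the letters $P$ and $\val$.

\subsection{Positions and clauses.}

A \emph{position} is a pair $(k,j)$ with $k\geq0$ and $0\le j\le k+1$. It lies in \emph{block} $k$. It is \emph{inner} if $j\le k$, and \emph{last} if $j=k+1$. Positions are ordered lexicographically, and $p^+$ denotes the successor of $p$. We define four operations on positions:
\begin{align*}
X(k,j)&=(k,\min(j+1,k+1)), & F(k,j)&=(k,k+1),\\
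Y(k,j)&=(k+1,0), & P(k,j)&=(k+1,k+1-j).
\end{align*}
A word over $\{X,F,Y,P\}$ acts on positions by composition, with the rightmost letter applied first.

The same four letters, and one more letter $B$, will be variables. A word $\beta B$ with $\beta\in\{X,F,Y,P\}^*$ is called \emph{clean}, and its \emph{value} is $\val(\beta B)=\beta(0,0)$. It is a \emph{chain word} if $\beta\in\{X,Y\}^*$. For each position $p$ we fix a chain word $c_p$ of value $p$:
\[
c_{(0,0)}=B,\qquad c_{p^+}=Xc_p\ \text{ for inner $p$,}\qquad c_{p^+}=Yc_p\ \text{ for last $p$.}
\]

We use the following \emph{predicates}, where $a\in\Sigma$ and $q\in Q$.
\begin{center}
\begin{tabular}{l|l}
predicate & is \emph{true} at $(k,j)$ if\\\hline
$\Start$ & $j=0$\\
$\In$ & $j\le k$\\
$\End$ & $j\ge k$\\
$\Read_a$ & $j\le k$ and $a_{k,j}=a$\\
$\State_q$ & $q_{k,j}=q$
\end{tabular}
\end{center}
We abbreviate $\State_{\qh}$ to $\Halt$. The predicates true at $(0,0)$ are called \emph{initial}. They are $\Start$, $\In$, $\End$, $\Read_\Box$, and $\State_{q_0}$.

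A \emph{clause} has the form $A(\beta)\leftarrow A_1,\dots,A_r$, where $\beta\in\{X,Y,P,PX\}$, $r\geq 0$, and $A,A_1,\dots,A_r$ are predicates. The $A_i$ are its \emph{premises}. The clause is \emph{correct} if $A$ is true at $\beta(p)$ whenever all premises are true at $p$. We use the following clauses, where the ones in the last two lines are present whenever $\theta(q,a)=(q',b)$:
\begin{align*}
&\text{(C1)}\ \ \Start(Y)\leftarrow &&\text{(C2)}\ \ \In(P)\leftarrow\\
&\text{(C3)}\ \ \End(P)\leftarrow\Start &&\text{(C4)}\ \ \Read_\Box(P)\leftarrow\Start\\
&\text{(C5)}\ \ \End(X)\leftarrow\End &&\text{(C6)}\ \ \End(Y)\leftarrow\Halt\\
&\text{(C7)}\ \ \State_{q'}(X)\leftarrow\State_q,\Read_a &&\text{(C8)}\ \ \Read_b(PX)\leftarrow\State_q,\Read_a\\
&\text{(C9)}\ \ \State_{q'}(Y)\leftarrow\State_q,\Read_a\quad\text{if $a=\Box$.}
\end{align*}
All clauses other than (C6) are correct by the definition of the run. For (C8), note that $PX(k,j)=(k+1,k-j)$ when $j\le k$. If $\M$ does not halt, then (C6) is correct as well, since its premise is never true.

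\subsection{The rules.}

The action symbols are $x$, $y$, $w$, $\$$, and the predicates. We use three gadgets.

The \emph{wrapper} $W$ is a variable whose only rule is $W\rw{w}\eps$.

A \emph{test} $[\beta\mid A_1,\dots,A_r]$, where $\beta\in\{X,Y,P,PX\}$, is a variable $V$ with the rules
\[
V\rw{\tau}\beta\qquad\text{and}\qquad V\rw{A_i}W\quad\text{for $1\le i\le r$.}
\]
Three tests get names:
\[
R=[X\mid\End],\qquad H=[Y\mid\Halt],\qquad N=[PX\mid\In].
\]

An \emph{offer} $(a,\pi)$, where $a$ is an action symbol and $\pi$ is a word, consists of a fresh variable $G$ and the rules
\[
B\rw{a}GB,\qquad G\rw{\tau}GX,\qquad G\rw{\tau}GY,\qquad G\rw{\tau}W\pi.
\]
We add the offer $(A,[\beta\mid A_1,\dots,A_r])$ for each clause $A(\beta)\leftarrow A_1,\dots,A_r$. We also add the two offers $(x,NF)$ and $(x,RNF)$.

The remaining rules are:
\begin{align*}
&B\rw{\$}\eps,\qquad B\rw{A}WB\quad\text{for every initial predicate $A$,}\\
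&F\rw{\tau}\eps,\qquad F\rw{\tau}FX,\\
&X\rw{\tau}\eps,\qquad X\rw{x}W,\qquad X\rw{x}WR,\\
&Y\rw{\tau}F,\qquad Y\rw{y}WF,\qquad Y\rw{y}WHF,\qquad Y\rw{x}WHF,\\
&P\rw{\tau}PX,\qquad P\rw{\tau}Y,\qquad P\rw{x}WN,\qquad P\rw{x}WRN.
\end{align*}

The variables $F,X,Y,P$ and all tests are erasable, and it follows that the system is normed. Silent transitions lead from clean words to clean words. Every clean word silently reaches $B$, and $B$ is the only clean word with a transition labeled by a predicate. Thus, for every predicate $A$,
\begin{equation}\label{eq:bottom}
\text{all clean words have the same $\wk{A}$-successors as $B$.}
\end{equation}
We say that $A$ is \emph{accepted at} a clean word $\alpha$ if $B\wk{A}\gamma$ for some $\gamma\approx W\alpha$. This depends only on the class of $\alpha$.

\subsection{Properties of the gadgets.}

\begin{lemma}\label{lem:offer}
Let $\alpha,\beta$ be words, and let $a$ be a predicate or $x$.
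\begin{enumerate}
\item $W\alpha\approx W\beta$ if, and only if, $\alpha\approx\beta$.
\item We have $B\wk{a}\gamma$ for some $\gamma\approx W\alpha$ if, and only if, either $a$ is an initial predicate and $\alpha\approx B$, or $\alpha\approx\pi\delta$ for some offer $(a,\pi)$ and some chain word $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W\alpha\approx W\beta$, then matching the $w$-transitions gives $\alpha\sqsubseteq\beta\sqsubseteq\alpha$. Now Item 1 follows from Lemma~\ref{lem:basic}.

The $\wk{a}$-successors of $B$ are $WB$, if $a$ is an initial predicate, and the words $G\delta$ and $W\pi\delta$, where $(a,\pi)$ is an offer with variable $G$ and $\delta$ is a chain word. Since $W\alpha$ has no silent transitions, $G\delta\approx W\alpha$ implies $W\pi\delta\approx W\alpha$. So Item 2 follows from Item 1.
\end{proof}

\begin{lemma}\label{lem:test}
Let $V=[\beta\mid A_1,\dots,A_r]$ be a test, and let $\alpha$ be clean.
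\begin{enumerate}
\item If all $A_i$ are accepted at $\alpha$, then $V\alpha\approx\beta\alpha$.
\item If $V\alpha\sqsubseteq\alpha'$ for some clean word $\alpha'$, then all $A_i$ are accepted at $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:bottom}, a clean word matches $V\alpha\rw{A_i}W\alpha$ exactly when $A_i$ is accepted at $\alpha$. This gives Item 2. It also gives Item 1, by Lemma~\ref{lem:absorb} applied to the set $\{V\alpha\}$ and the clean word $\beta\alpha$.
\end{proof}

Combining the last two lemmata, we see that acceptance obeys the clauses.

\begin{lemma}\label{lem:accept}
A predicate $A$ is accepted at a clean word $\alpha$ if, and only if,
\begin{itemize}
\item $A$ is initial and $\alpha\approx B$, or
\item there are a clause $A(\beta)\leftarrow A_1,\dots,A_r$ and a chain word $\delta$ such that $\alpha\approx\beta\delta$ and all $A_i$ are accepted at $\delta$. \qed
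\end{itemize}
\end{lemma}

The next lemma is our tool for making variables vanish.

\begin{lemma}\label{lem:saturate}
Let $K$ be a set of erasable variables, and let $L$ be a set of action symbols. Suppose that every rule of every $V\in K$ has the form $V\rw{\tau}\beta$ or $V\rw{a}W\beta$, where $\beta\in K^*$ and $a\in L$. Let $\gamma$ be a word that has, for each $a\in L$, a $\wk{a}$-successor weakly bisimilar to $W\gamma$. Then $\alpha\gamma\approx\gamma$ for all $\alpha\in K^*$.
\end{lemma}

\begin{proof}
For all $\alpha\in K^*$, add to $\approx$ the pairs $(\alpha\gamma,\nu)$ with $\nu\approx\gamma$, the pairs $(W\alpha\gamma,\nu)$ with $\nu\approx W\gamma$, and their converses. We check that this is a weak bisimulation. For $\alpha=\eps$ the pairs are already in $\approx$, so let $\alpha\neq\eps$.

Consider a pair $(\alpha\gamma,\nu)$. A silent transition of $\alpha\gamma$ leads to a word in $K^*\gamma$, and is answered by staying in $\nu$. Any other transition has a label $a\in L$ and leads to a word in $WK^*\gamma$. By assumption, $\nu$ has a $\wk{a}$-successor weakly bisimilar to $W\gamma$, which is a valid answer. All transitions of $\nu$ are matched by $\alpha\gamma$, since $\alpha\gamma\wk{\tau}\gamma$.

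Consider a pair $(W\alpha\gamma,\nu)$. The transition $W\alpha\gamma\rw{w}\alpha\gamma$ is answered by $\nu\wk{w}\nu'$ with $\nu'\approx\gamma$. A silent transition of $\nu$ stays in the class of $W\gamma$, and is answered by not moving. Any other transition of $\nu$ has the form $\nu\rw{w}\nu'$ with $\nu'\sqsubseteq\gamma$, and is matched by $W\alpha\gamma$.
\end{proof}

\subsection{Simulating $\M$.}

We first show that the intended equivalences hold, whether or not $\M$ halts.

\begin{lemma}\label{lem:positive}
Let $p$ be a position.
\begin{enumerate}
\item Every predicate true at $p$ is accepted at $c_p$.
\item $Vc_p\approx c_{V(p)}$ for all $V\in\{X,F,Y,P\}$.
\end{enumerate}
Consequently, $\alpha\approx c_{\val(\alpha)}$ for every clean word $\alpha$.
\end{lemma}

\begin{proof}
The consequence follows from Item 2 and Lemma~\ref{lem:basic}(1). We prove both items for all positions in block $k$, by induction on $k$.

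\emph{Item 1.} We use Lemma~\ref{lem:accept}. The predicates true at $(0,0)$ are initial, hence accepted at $B$. For $k\geq 1$, both items for block $k-1$ give acceptance of
\begin{itemize}
\item $\Start$ at $c_{(k,0)}$, by (C1);
\item $\In$ at $c_{(k,j)}$ for $j\le k$, by (C2) with $\delta=c_{(k-1,k-j)}$;
\item $\End$ and $\Read_\Box$ at $c_{(k,k)}$, by (C3) and (C4) with $\delta=c_{(k-1,0)}$;
\item $\Read_{a_{k,j}}$ at $c_{(k,j)}$ for $j<k$, by (C8) with $\delta=c_{(k-1,k-1-j)}$;
\item $\State_{q_{k,0}}$ at $c_{(k,0)}$, by (C9) with $\delta=c_{(k-1,k-1)}$.
\end{itemize}
For every $k\geq 0$, Clause (C7) then gives the state predicates along the block, and (C5) gives $\End$ at its last position.

\emph{Item 2 for $X$.} For inner $p$ the two words are equal. Let $\ell=c_{(k,k+1)}=Xc_{(k,k)}$. Since $\End$ is accepted at $c_{(k,k)}$, Lemma~\ref{lem:test} gives $Rc_{(k,k)}\approx\ell$. Hence $\ell\rw{x}WRc_{(k,k)}\approx W\ell$. Moreover $\End$ is accepted at $\ell$, so $\ell$ has an $\wk{\End}$-successor weakly bisimilar to $W\ell$. Lemma~\ref{lem:saturate} with $K=\{X,R\}$ and $L=\{x,\End\}$ yields $X\ell\approx\ell$.

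\emph{Item 2 for $F$.} We have $X^ic_p\sqsubseteq\ell$ for all $i$, and $X^ic_p\approx\ell$ for large $i$. So Lemma~\ref{lem:absorb} applies to the set $\{FX^ic_p\mid i\geq 0\}$ and the word $\ell$. It gives $Fc_p\approx\ell$.

\emph{Item 2 for $Y$.} The right-hand side of every rule of $Y$ ends with $F$, and $Fc_p\approx F\ell$. So $Yc_p$ and $Y\ell=c_{(k+1,0)}$ match each other's transitions.

\emph{Item 2 for $P$.} We use downward induction on $p$ within the block. For the last position, apply Lemma~\ref{lem:absorb} to the set $\{PX^i\ell\mid i\ge0\}$ and the word $Y\ell$. A silent transition from $PX^i\ell$ either stays in the set or leads to $YX^i\ell\approx Y\ell$. The two $x$-transitions lead to $WNX^i\ell\approx WNF\ell$ and to $WRNX^i\ell\approx WRNF\ell$. They are matched by $Y\ell$, which goes silently to $B$ and uses the two offers for $x$. Thus $P\ell\approx c_{(k+1,0)}$.

Now let $p=(k,j)$ be inner, and let $\alpha=PXc_p$. By the inner induction, $\alpha\approx c_{(k+1,k-j)}$. Since $\In$ is accepted at $c_p$, we have $Nc_p\approx\alpha$. Compare $Pc_p$ with $X\alpha$. Both have a silent transition to $\alpha$. Both have two $x$-transitions, leading to the classes of $W\alpha$ and $WR\alpha$. The only other transition is $Pc_p\rw{\tau}Yc_p$, and it is matched by $X\alpha$ because $Yc_p\approx c_{(k+1,0)}\sqsubseteq\alpha$. Hence $Pc_p\approx X\alpha\approx c_{(k+1,k+1-j)}$.
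\end{proof}

\begin{lemma}\label{lem:finite}
If $\M$ halts, then $B$ is weakly bisimulation finite.
\end{lemma}

\begin{proof}
Choose a last position $p$ at which $\Halt$ is true, and let $\gamma=c_{p^+}=Yc_p$. By Lemmata~\ref{lem:positive} and~\ref{lem:test} we have $HFc_p\approx Hc_p\approx\gamma$. So for $a\in\{x,y\}$ there is a transition $\gamma\rw{a}WHFc_p\approx W\gamma$. The predicate $\Halt$ is true at $p^+$, hence accepted at $\gamma$. The predicate $\End$ is accepted at $\gamma$ by (C6). We can therefore apply Lemma~\ref{lem:saturate} with $K=\{X,R,F,Y,H\}$ and $L=\{x,y,\End,\Halt\}$. It gives $c_{p'}\approx\gamma$ for all $p'>p$. By Lemma~\ref{lem:positive}, the clean words fall into finitely many classes.

Let $\Pi_0$ consist of $\eps$, $XN$, $RN$, and all tests. Let $\Pi$ consist of the words in $\Pi_0\cup W\Pi_0$ and the variables of the offers. Inspecting the rules, we see that the set
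\[
\{\eps\}\cup\{\pi\alpha\mid\pi\in\Pi,\ \alpha\text{ clean}\}
\]
is closed under transitions. It contains $B$. Since $\Pi$ is finite, this set meets finitely many classes by Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{No further equivalences.}

\begin{lemma}\label{lem:distinct}
If $\M$ does not halt, then the words $c_p$ are pairwise not weakly bisimilar.
\end{lemma}

\begin{proof}
We have $c_p\sqsubseteq c_{p'}$ whenever $p\le p'$. Hence, by Lemma~\ref{lem:basic}(3), if $c_p\approx c_{p'}$ for some $p<p'$, then $c_p\approx c_{p^+}$. Suppose that the lemma fails, and let $n$ be the least position with $c_n\approx c_{n^+}$. By minimality and Lemma~\ref{lem:positive},
\begin{equation}\label{eq:isolated}
\text{if $\alpha\approx\alpha'$ are clean and $\val(\alpha)<n$, then $\val(\alpha')=\val(\alpha)$.}
\end{equation}

\begin{claim}\label{cl:sound}
If a predicate is accepted at a clean word of value $p<n$, then it is true at $p$.
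\end{claim}

\begin{proof}
We use induction on $p$. For each $p$ we treat the predicates $\Read_a$ before the others. Let $A$ be accepted at $c_p$, and apply Lemma~\ref{lem:accept}. If $A$ is initial and $c_p\approx B$, then $p=(0,0)$ by~\eqref{eq:isolated}, and we are done.

Otherwise $c_p\approx\beta\delta$ for a clause with head $A(\beta)$ whose premises are accepted at $\delta$. Let $p'=\val(\delta)$. By~\eqref{eq:isolated} we have $p=\beta(p')$, so $p'\le p$. If $p'<p$, then the premises are true at $p'$ by the induction hypothesis. All clauses are correct, so $A$ is true at $p$.

If $p'=p$, then $\beta=X$ and $p$ is last. The clause is then (C5) or (C7), so in particular $A$ is not of the form $\Read_a$. In the case of (C5), $A=\End$ is true at $p$. The case of (C7) is impossible: its premise $\Read_a$ has already been treated at $p$, and is false at last positions.
\end{proof}

The silent rules of $X$, $F$, and $Y$ do not increase the value. So every word silently reachable from $c_n$ belongs to $\{X,F,Y\}^*B$ and has value at most $n$. Recall also that a word starting with $W$ has no silent transitions.

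\begin{claim}\label{cl:Y}
Let $Y\alpha$ be a clean word of value at most $n$. Then neither $WF\alpha$ nor $WHF\alpha$ is weakly bisimilar to $Wc_n$. In particular, no $\wk{y}$-successor of $c_n$ is weakly bisimilar to $Wc_n$.
\end{claim}

\begin{proof}
We have $\val(F\alpha)<\val(Y\alpha)\le n$, so $F\alpha\not\approx c_n$ by~\eqref{eq:isolated}. If $HF\alpha\approx c_n$, then $\Halt$ is accepted at $F\alpha$ by Lemma~\ref{lem:test}(2). By Claim~\ref{cl:sound} the machine halts, contrary to our assumption. The first part now follows from Lemma~\ref{lem:offer}(1). The second part holds because only $Y$ has rules labeled by $y$.
\end{proof}

Suppose that $n$ is last. Then $c_{n^+}=Yc_n\rw{y}WFc_n\approx Wc_n$. By Claim~\ref{cl:Y}, $c_n$ does not match this transition, contradicting $c_n\approx c_{n^+}$.

So $n$ is inner, and $c_{n^+}=Xc_n\rw{x}Wc_n$. The word $c_n$ has to match this transition. Consider the word from which it performs the $x$-transition. By Claim~\ref{cl:Y} this word does not start with $Y$. Two cases remain.

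\emph{Case 1: the word is $X\alpha$.} Then $\val(X\alpha)\le n$. Since $n$ is inner, $\val(\alpha)<n$. By Lemma~\ref{lem:offer}(1) we have $\alpha\approx c_n$ or $R\alpha\approx c_n$. The former contradicts~\eqref{eq:isolated}. In the latter case, Lemma~\ref{lem:test} shows that $\End$ is accepted at $\alpha$ and that $X\alpha\approx c_n$. By Claim~\ref{cl:sound}, $\End$ is true at $\val(\alpha)$, so $\val(X\alpha)$ is a last position. It therefore differs from $n$ and is smaller than $n$. This contradicts~\eqref{eq:isolated}.

\emph{Case 2: the word is $B$.} By Lemma~\ref{lem:offer}(2), we have $c_n\approx NF\delta$ or $c_n\approx RNF\delta$ for some chain word $\delta$. In both cases $NF\delta\sqsubseteq c_n$, so $\In$ is accepted at $F\delta$ by Lemma~\ref{lem:test}(2). The position $m=\val(F\delta)$ is last. Hence $m\neq n$, and Claim~\ref{cl:sound} rules out $m<n$. So $m>n$. Since $NF\delta\wk{\tau}YXF\delta\approx c_{m^+}$, we obtain
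\[
c_n\sqsubseteq c_m\sqsubseteq c_{m^+}\sqsubseteq NF\delta\sqsubseteq c_n,
\]
and all these words are weakly bisimilar. Thus $c_n$ matches $c_{m^+}\rw{y}WFc_m$, where $WFc_m\approx Wc_n$. This contradicts Claim~\ref{cl:Y}.
\end{proof}

\subsection{Completing the proofs.}

\begin{proof}[Proof of Proposition~\ref{prop:normed}]
The halting case is Lemma~\ref{lem:finite}. Suppose that $\M$ does not halt. For every position $p$, the offer for (C2) gives $B$ an $\wk{\In}$-successor weakly bisimilar to $WPc_p\approx Wc_{P(p)}$. These successors fall into infinitely many classes, by Lemmata~\ref{lem:distinct} and~\ref{lem:offer}(1).
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:halting}, Proposition~\ref{prop:normed}, and the membership in $\Sigma^0_1$ noted in Section~\ref{sec:prelim}. Theorem~\ref{thm:branching} follows from Lemma~\ref{lem:halting} and Proposition~\ref{prop:general}.

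\begin{proof}[Proof of Corollary~\ref{cor}]
Given a computable bound, we could decide finiteness of $B$ by comparing it with the finitely many LTSs over its action symbols whose size is within the bound. This proves Item 1. For Item 2, if $\M$ halts, then $B$ is weakly bisimilar to a configuration of a finite, hence image-finite, LTS. If $\M$ does not halt, then every configuration weakly bisimilar to $B$ has infinitely many $\wk{\In}$-successors.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Weak bisimulation finiteness is undecidable for context-free processes, including normed ones, and branching bisimulation finiteness is undecidable for context-free processes in general. Together with the decidability results in~\cite{BCS,Fu,Kucera}, this determines the decidability of finiteness for BPA and normed BPA under strong, branching, and weak bisimilarity. It also shows that the hypothesis on silent transitions in the theorem of G\"oller and Parys cannot be traded for a bound on the number of control states, or for normedness, or for both. For normed systems the boundary of decidability lies between branching and weak bisimilarity. We do not know on which side delay bisimilarity and $\eta$-bisimilarity fall.

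\end{document}
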